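\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}

\title{Testing $F$-freeness can require reading almost the whole graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the query complexity of testing whether an $n$-vertex graph is free of a fixed subgraph $F$ with $k$ vertices. By a result of Eden, Levi and Ron (ICALP 2024), $O(n^{2-1/k})$ queries always suffice, and $O(n^{1-1/k})$ suffice if the input has constant arboricity. These bounds save very little over reading the input. We show that not much more can be saved. Let $a$ be the degeneracy of $F$.
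\begin{enumerate}
\item For \emph{every} $F$ with $a\ge 75$, testing $F$-freeness requires $\Omega(n^{2-40/a})$ queries. To our knowledge, no superlinear lower bound was known for any fixed $F$.
\item Consequently, the complexity is $n^{2-\Theta(1/a)}$ for every bipartite $F$. It is $n^{2-\Theta(1/k)}$ for cliques and for almost all graphs $F$.
\item In graphs of arboricity $2$, the complexity is $n^{1-\Theta(1/k)}$ for a family of bounded-degree graphs $F$. In graphs of constant arboricity, every bipartite $F$ requires $n^{1-O(1/a)}$ queries.
\item In graphs of arboricity $\alpha$, the complexity of testing $K_k$-freeness is $\alpha^{2-\Theta(1/k)}$.
\end{enumerate}
The lower bounds hold for adaptive algorithms with two-sided error that use degree, neighbor and pair queries. The matching upper bounds have one-sided error.
\end{abstract}

\section{Introduction}

Let $F$ be a fixed graph on $k$ vertices, which we call the \emph{pattern}. Let $G$ be a large graph with $n$ vertices and $m$ edges, to which we have query access. Suppose that a constant fraction of the edges of $G$ must be deleted in order to destroy all copies of $F$. How much of $G$ must we inspect to tell it apart from an $F$-free graph?

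If $G$ is dense, or has bounded degree, then a constant number of queries is enough~\cite{AFKS,GR}. Between these extremes the answer depends on $n$. Alon, Kaufman, Krivelevich and Ron~\cite{AKKR} proved that testing triangle-freeness requires $\Omega(\sqrt n)$ queries in the worst case and can be done with $\widetilde O(n^{6/7})$. They also proved a lower bound of $\Omega(n^{1/3})$ for every non-bipartite pattern. Espuny D\'iaz, Joos, K\"uhn and Osthus~\cite{EJKO} gave bounds for further patterns and for hypergraphs, and noted that the general problem is wide open.

Eden, Levi and Ron~\cite{ELR} studied the role of the arboricity $\alpha$ of the input. For constant $\alpha$, they showed that $C_4$-freeness has complexity $\widetilde\Theta(n^{1/4})$, and that for each cycle of length at least six, one-sided error testers need $\Omega(n^{1/3})$ queries. They also gave a tester for an arbitrary pattern, with complexity
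\begin{equation}\label{eq:ELR}
O\big(m\cdot(\alpha/m)^{1/\ell(F)}\big)
\end{equation}
for a parameter $\ell(F)\le k$. This is $O(n^{1-1/k})$ for constant arboricity and $O(n^{2-1/k})$ in general.

For large patterns these results are far apart. The upper bounds approach the size of the input, whereas the lower bounds we know of are at most linear in $n$ in general, and have exponent at most $1/3$ for constant arboricity. Could there be a single exponent, smaller than the trivial one, that works for all patterns? If not, which feature of the pattern determines how much can be saved?

\subsection{Our results}

The \emph{degeneracy} of $F$, denoted $a$, is the largest minimum degree of a subgraph of $F$. It is within a factor of $2$ of the arboricity of $F$.

In every lower bound below, the distance parameter $\eps$ is a positive constant that depends only on $F$, and the tester may be adaptive and have two-sided error. Every upper bound holds for each constant $\eps$ and has one-sided error. Constants hidden in exponents are absolute. Other hidden constants may depend on $F$ and $\eps$.

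Our main result applies to every pattern of large enough degeneracy.

\begin{theorem}\label{thm:main}
Let $F$ be any graph with degeneracy $a\ge75$. Testing $F$-freeness in graphs over $n$ vertices requires $\Omega(n^{2-40/a})$ queries.
\end{theorem}

For all bipartite patterns and all dense patterns, this determines the saving in the exponent up to a constant factor.

\begin{theorem}\label{thm:tight}
The query complexity of testing $F$-freeness in graphs over $n$ vertices is:
\begin{enumerate}
\item $n^{2-\Theta(1/a)}$ for every bipartite $F$ with degeneracy $a$;
\item $n^{2-\Theta(1/k)}$ for every $F$ with $k$ vertices and at least $k^2/5$ edges. This includes $K_k$ and almost all graphs on $k$ vertices.
\end{enumerate}
\end{theorem}

We next turn to inputs of constant arboricity, the setting of~\cite{ELR}. Here a pattern can be very hard even if its degeneracy is $2$. The \emph{subdivision} of a graph is obtained by replacing each edge with a path of length two.

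\begin{theorem}\label{thm:arb2}
For almost every $12$-regular graph $H$ on $h$ vertices, the following holds for the subdivision $F$ of $H$, which has $k=7h$ vertices. The query complexity of testing $F$-freeness in graphs of arboricity at most $2$ over $n$ vertices is $n^{1-\Theta(1/k)}$.
\end{theorem}

Thus the exponent in the general bound of Eden, Levi and Ron is optimal up to the constant in front of $1/k$. If the arboricity of the input may be a constant that depends on $F$, then we get a bound for all bipartite patterns.

\begin{theorem}\label{thm:bip}
Let $F$ be any bipartite graph with degeneracy $a\ge9$ and maximum degree $\Delta$. Testing $F$-freeness in graphs of arboricity at most $\Delta$ over $n$ vertices requires $\Omega(n^{1-8/a})$ queries.
\end{theorem}

By~\eqref{eq:ELR}, the saving in Theorem~\ref{thm:bip} is of the right order whenever $F$ has $\Omega(k^2)$ edges.

\subsubsection{The dependence on the arboricity for cliques}

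Levi~\cite{Levi} showed that triangle-freeness can be tested with $\widetilde O(\alpha)$ queries when $m=\Omega(n)$. For large cliques, the dependence on $\alpha$ must be almost quadratic.

\begin{theorem}\label{thm:clique}
Let $k\ge76$ and $\alpha\le n$. Consider graphs with $n$ vertices, $\Omega(n)$ edges and arboricity at most $\alpha$. Testing $K_k$-freeness in such graphs requires $\Omega(\alpha^{2-40/(k-1)})$ queries, and can be done with $O(\alpha^{2-2/(k-1)})$ queries.
\end{theorem}

\paragraph{What is not resolved.}
Our lower bounds say nothing about cycles, and we do not settle the exponent for $C_k$-freeness left open in~\cite{ELR}. For sparse non-bipartite patterns in general graphs, we only know that the saving is between $\Omega(1/k)$ and $O(1/a)$. We have not optimized the constants.

\subsection{A high-level discussion of the lower bounds}

\paragraph{Hiding copies in noise.}
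We start from a random graph with parts of size $N$ and density $1/B$, where $B\approx N^{2/a}$. This is just sparse enough for the graph to be $F$-free. We then plant $\Theta(N^2/B)$ copies of $F$, which makes it far from $F$-free.

A tester could distinguish this graph from pure noise without finding $F$, for example by counting triangles. We therefore plant something in the $F$-free instances as well. Call a set of edges of $F$ \emph{sparse} if it contains no matching of size $J$, where $J\approx a/8$. Using M\"obius inversion, we get two distributions over edge sets of $F$ that have the same restriction to every sparse set. The first is supported on sparse sets, and the second gives positive probability to all of $F$. Planting according to the first distribution does not create a copy of $F$.

\paragraph{Reducing to a single planted object.}
We pass from one distribution to the other one planted object at a time. The algorithm can notice a step only if its queries touch $J$ disjoint edges at the position of that object. There are almost $N^2$ steps, so we need this to have probability $o(N^{-2})$. It is enough to bound this probability in the case that the planted object is sparse.

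\paragraph{Dealing with adaptivity.}
The noise already contains a huge number of copies of each sparse subgraph, and the planted copy looks like any of them. We may therefore let the algorithm see the entire graph and then choose any $\sigma$-fraction of its edges as its queries. We show that no such choice touches the $J$ matching edges for more than roughly a $\sigma^{0.63J}$-fraction of the copies. Hence we can take $\sigma=N^{-O(1/a)}$.

The difficulty is that the sparse subgraph may have $\Theta(J^2)$ further edges between the endpoints of the matching. Ignoring them would cost a factor of $B^{\Theta(J^2)}$, and would give a saving of order $1/\sqrt a$. We keep these edges by applying H\"older's inequality once for each matching edge.

\paragraph{Constant arboricity.}
For a bounded-degree expander $H$, even subgraphs with $\Omega(h)$ edges are $2$-degenerate, so we can declare all of them sparse. This gives $J=\Omega(h)$. Subdividing both the pattern and the input, as is done in~\cite{ELR} for triangles, yields Theorem~\ref{thm:arb2}. Theorem~\ref{thm:bip} uses the same pair of distributions in a simpler construction, where adaptivity is of no help.

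\subsection{Related work}

Lachish, Levi, Newman and Reidl~\cite{LLNR} characterized the properties of bounded-degeneracy graphs that can be tested with one-sided error using a constant number of random neighbor queries. Our results concern the opposite end of the scale.

The use of two distributions with matching low-order moments comes from lower bounds for counting distinct elements~\cite{RRSS}. It was applied to subgraph-freeness in bounded-degree directed graphs by Hellweg and Sohler~\cite{HS} and by Peng and Wang~\cite{PW}, in a model where only outgoing edges can be queried. Claim~\ref{clm:types} is a version of this idea for an arbitrary family of sets that is closed under taking subsets, and the proof of Theorem~\ref{thm:bip} is close in spirit to these works. Fei~\cite{Fei} proves two-sided error lower bounds for subgraph-freeness when the input is accessed through edge samples.

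Finding a subgraph of a random graph with few adaptive queries was studied in~\cite{CFGH,FGNRT,ABHM}. Charging queries to a matching, and bounding common neighborhoods, are ideas from this line of work. Alweiss, Ben Hamida, He and Moreira~\cite{ABHM} show that $n^{2-\eta}$ queries cannot find a clique of size $(2-c\eta^2)\log_2 n$ in $G(n,1/2)$, for a constant $c>0$. This quadratic dependence corresponds to the saving $1/\sqrt a$ mentioned above. Gilani and Zhou~\cite{GZ} use a threshold on the matching number in quantum lower bounds for clique detection. These works do not concern inputs that are far from being $F$-free. Our use of H\"older's inequality is a moment calculation of the kind used in dependent random choice~\cite{AKS}.

\subsection{Organization}

Section~\ref{sec:prel} contains the model and the two distributions over sets. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorem~\ref{thm:arb2} in Section~\ref{sec:arb2}, and Theorem~\ref{thm:bip} in Section~\ref{sec:bip}. Section~\ref{sec:ub} gives the upper bounds and completes the proofs of Theorems~\ref{thm:tight} and~\ref{thm:clique}. One probabilistic claim is proved in Appendix~\ref{app:prob}.

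\section{Preliminaries}\label{sec:prel}

All graphs are simple, and patterns have no isolated vertices. We use the general graph model~\cite{PR,KKR}. An algorithm knows $n$, and may ask for the degree of a vertex, for the $i$th neighbor of a vertex, or whether two vertices are adjacent. A graph with $m$ edges is \emph{$\eps$-far} from $F$-free if more than $\eps m$ edges must be deleted to make it $F$-free. In particular, this holds if it contains more than $\eps m$ edge-disjoint copies of $F$. A tester must accept $F$-free graphs and reject $\eps$-far graphs, each with probability at least $2/3$. It has \emph{one-sided error} if it always accepts $F$-free graphs.

The \emph{advantage} of an algorithm on two distributions over inputs is the absolute difference between its acceptance probabilities. If one distribution is $F$-free and the other is $\eps$-far, each with probability $1-o(1)$, then a tester has advantage at least $1/3-o(1)$. To bound the advantage from above, it suffices to consider deterministic algorithms.

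A graph is \emph{$d$-degenerate} if its degeneracy is at most $d$. Equivalently, its vertices can be ordered so that each has at most $d$ earlier neighbors.

\begin{claim}\label{clm:types}
Let $\calS$ be a non-empty family of subsets of a finite set $E$ that is closed under taking subsets, and suppose that $E\notin\calS$. There are distributions $\mu_0$ and $\mu_1$ over subsets $T\subseteq E$ such that:
\begin{enumerate}
\item $\mu_0$ is supported on $\calS$, and $\mu_1(E)>0$;
\item for every $A\in\calS$, the set $T\cap A$ has the same distribution under $\mu_0$ and under $\mu_1$.
\end{enumerate}
\end{claim}

\begin{proof}
For $T\in\calS$ let $\lambda_T=\sum_{A'\in\calS,\,A'\supseteq T}(-1)^{|A'\setminus T|}$. For every $A\in\calS$,
\[
\sum_{T\in\calS,\,T\supseteq A}\lambda_T=\sum_{A'\in\calS,\,A'\supseteq A}\ \sum_{A\subseteq T\subseteq A'}(-1)^{|A'\setminus T|}=1 .
\]
In particular, $\sum_T\lambda_T=1$. Let $Z=\sum_T\max\{\lambda_T,0\}$. For $T\in\calS$ set $\mu_0(T)=\max\{\lambda_T,0\}/Z$ and $\mu_1(T)=\max\{-\lambda_T,0\}/Z$, and set $\mu_1(E)=1/Z$. These are probability distributions. By the displayed identity, they give the same probability to the event $A\subseteq T$ for every $A\in\calS$. By inclusion--exclusion, the probabilities of these events for the subsets of $A$ determine the distribution of $T\cap A$.
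\end{proof}

\section{A lower bound of $\Omega(n^{2-40/a})$ for testing $F$-freeness}\label{sec:main}

\subsection{The construction}

We describe the construction in a form that will also serve in Section~\ref{sec:arb2}. Fix a graph $H=(U,E)$, an integer $L\ge2$, and a family $\calS$ of subsets of $E$ as in Claim~\ref{clm:types}. We call the members of $\calS$ \emph{sparse}. Let $B$ be a large even integer, and set
\[
N=B^L,\qquad m_0=N^2/B .
\]
Asymptotic notation refers to $B\to\infty$, with $H$, $L$ and $\calS$ fixed.

For each $u\in U$ there is a \emph{part} $V_u$ of $N$ vertices, divided into \emph{clusters} of size $B$. Half of the vertices in each cluster are \emph{marked}. A \emph{block} is a pair of clusters, one in $V_u$ and one in $V_v$, where $uv\in E$. Every graph that we construct is the union of one perfect matching for each block, and so has $|E|m_0$ edges.

A \emph{port} is a block together with one of its $2B$ vertices. A \emph{port query} returns the partner of that vertex in the matching of the block, and we say that it \emph{reveals} the edge between them. The adjacency list of each vertex follows a fixed order of its ports. All degrees are thus known in advance, and each neighbor or pair query can be answered using at most one port query.

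For a tuple $c\in\prod_{u\in U}V_u$ and an edge $e=uv\in E$, we write $c(e)$ for the pair $c_uc_v$. This pair lies in one block and uses two of its ports. A \emph{position} is a tuple of marked vertices. Its ports are the $2|E|$ ports used by the pairs $c(e)$.

For $b\in\{0,1\}$, the distribution $\calD_b$ is defined as follows.
\begin{enumerate}
\item Draw $s=\lfloor m_0/(8|E|)\rfloor$ uniform positions $c^1,\dots,c^s$, and draw \emph{types} $T_1,\dots,T_s$ from $\mu_b$, all independently.
\item Call a position \emph{active} if it shares no port with another position. For each active $c^j$ and each $e\in T_j$, insert the edge $c^j(e)$. These edges are \emph{forced}.
\item Independently in each block, complete the forced edges to a uniformly random perfect matching. The edges added in this step are \emph{free}.
\end{enumerate}
Forced edges use distinct ports and join marked vertices. Hence Step~3 is well defined, and every block has at least $B/2$ free edges. It follows that, for every outcome of Step~1 and any $i\le B/4$ distinct pairs of vertices,
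\begin{equation}\label{eq:spread}
\Pr[\text{all $i$ pairs are free edges}]\le(4/B)^i .
\end{equation}

\begin{lemma}\label{lem:far}
With probability $1-o(1)$, a graph drawn from $\calD_1$ contains $\Omega(m_0)$ edge-disjoint copies of $H$.
\end{lemma}

\begin{proof}
A given port is used by a random position with probability at most $(2/N)(B/N)=2/m_0$. Hence each position is active with probability at least $1-4|E|s/m_0\ge1/2$. The expected number of active positions of type $E$ is therefore at least $\mu_1(E)s/2$.

Changing one position and its type changes this number by at most $4|E|+1$, since each port that is vacated or occupied affects the activity of at most one other position. By McDiarmid's inequality, the number is $\Omega(s)$ with probability $1-o(1)$. Active positions of type $E$ give edge-disjoint copies of $H$.
\end{proof}

\begin{lemma}\label{lem:free}
Suppose that every sparse set forms an $L$-degenerate graph. Let $H_0$ be a fixed graph with minimum degree greater than $2L$. With probability $1-o(1)$, a graph drawn from $\calD_0$ is $H_0$-free.
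\end{lemma}

\begin{proof}
Let $H_0$ have $v$ vertices and $e>Lv$ edges. There are $O(N^v)$ ways to place its vertices. There are $O(1)$ ways to split its edges into a set of $e_0$ edges that are to be free, and non-empty pieces that are to be forced by distinct positions. Fix these choices, and let the $i$th piece have $e_i$ edges spanning $v_i$ vertices.

All types are sparse, so we need only consider $L$-degenerate pieces. For these, $e_i\le1+L(v_i-2)$. The probability that there are distinct positions containing the vertices of the respective pieces is at most
\[
\prod_{i\ge1}s\,(2/N)^{v_i}=O\Big(\prod_{i\ge1}B^{-1-L(v_i-2)}\Big)=O\Big(\prod_{i\ge1}B^{-e_i}\Big).
\]
By~\eqref{eq:spread}, given the positions and types, the other $e_0$ edges are free edges with probability $O(B^{-e_0})$. A union bound gives a total of $O(N^vB^{-e})=O(B^{Lv-e})=o(1)$.
\end{proof}

\subsection{Two lemmas and the proof of Theorem~\ref{thm:main}}

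Let $K=3\cdot4^L$. We call a graph $\Gamma$ on $\bigcup_uV_u$ \emph{flat} if, for every $j\le L-1$, any $j$ distinct vertices have at most $KN/B^j$ common neighbors in each part. Let $\chi(xy)=B$ if $xy$ is an edge of $\Gamma$, and let $\chi(xy)=0$ otherwise. Flatness says that for every part $V_u$ and all distinct vertices $y_1,\dots,y_j$ with $j\le L-1$,
\begin{equation}\label{eq:flat}
\Ex_{x\in V_u}\Big[\prod_{i=1}^j\chi(xy_i)\Big]\le K .
\end{equation}

The following claim is proved in Appendix~\ref{app:prob}.

\begin{claim}\label{clm:flat}
For any fixed set of positions and types, the graph of free edges is flat with probability $1-N^{-\omega(1)}$.
\end{claim}

The next quantity will bound the chance that a set of queries, chosen with full knowledge of the graph, touches a given matching at a planted position.

\begin{definition}\label{def:lambda}
For $T\subseteq E$, a matching $M\subseteq E$ and $\sigma>0$, let
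\[
\Lambda(T,M,\sigma)=\sup\ B^{|T\cap M|}\cdot\Ex_c\Big[\prod_{e\in T\setminus M}\chi(c(e))\prod_{e\in M}w_e(c(e))\Big],
\]
where $c$ is uniform in $\prod_uV_u$. The supremum is over all flat graphs $\Gamma$ and all functions $w_e:V_u\times V_v\to[0,1]$, one for each $e=uv\in M$, such that the average of $w_e$ is at most $2\sigma$ if $e\notin T$ and at most $2\sigma/B$ if $e\in T$.
\end{definition}

\begin{lemma}\label{lem:hybrid}
Let $\calM$ be a family of matchings in $H$ such that every non-sparse subset of $E$ contains a member of $\calM$. The advantage on $\calD_0$ and $\calD_1$ of any algorithm that performs at most $\sigma m_0$ port queries is
\[
O\Big(m_0\cdot\max_{T\in\calS,\,M\in\calM}\Lambda(T,M,\sigma)\Big)+o(1).
\]
\end{lemma}

\begin{lemma}\label{lem:count}
Let $J\ge8$ and $L\ge4J+1$. Suppose that $T\subseteq E$ contains no matching of size $J$, and let $M\subseteq E$ be a matching of size $J$. Then $\Lambda(T,M,N^{-4/J})=O(N^{-2.27})$.
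\end{lemma}

We first derive the theorem, and then prove the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H=F$, and set
\[
L=\lceil a/2\rceil-1,\qquad J=\lfloor(L-1)/4\rfloor .
\]
Then $2L<a$, $L\ge(a-2)/2$, and $J\ge(a-10)/8\ge8$. Let the sparse sets be those that contain no matching of size $J$, and let $\calM$ consist of all matchings of size $J$. A sparse set has a vertex cover of size at most $2J-2$. It is therefore $(2J-2)$-degenerate, and in particular $L$-degenerate. This also shows that $E$ is not sparse.

Given $n$, take the largest even $B$ with $kB^L\le n$, and add isolated vertices to reach $n$ vertices. Then $N=\Theta(n)$.

The pattern $F$ has a subgraph with minimum degree $a>2L$. By Lemma~\ref{lem:free}, a graph drawn from $\calD_0$ is $F$-free with probability $1-o(1)$. By Lemma~\ref{lem:far}, a graph drawn from $\calD_1$ is $\eps$-far from $F$-free with probability $1-o(1)$, for a constant $\eps=\eps(F)>0$.

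By Lemmas~\ref{lem:hybrid} and~\ref{lem:count}, an algorithm that performs at most $N^{-4/J}m_0=N^{2-4/J-1/L}$ queries has advantage $o(1)$. Finally, for $a\ge75$,
\[
\frac4J+\frac1L\le\frac{32}{a-10}+\frac2{a-2}\le\frac{40}a .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hybrid}}

Fix a deterministic algorithm that performs at most $q=\sigma m_0$ port queries. Its \emph{transcript} is the sequence of its queries and their answers.

\paragraph{Changing one type at a time.}
Let $\calD^{(j)}$ be the distribution in which the first $j$ types are drawn from $\mu_1$ and the others from $\mu_0$. Thus $\calD^{(0)}=\calD_0$ and $\calD^{(s)}=\calD_1$. Since $s\le m_0$, it suffices to show that the advantage on $\calD^{(j-1)}$ and $\calD^{(j)}$ is $O(\max\Lambda)+N^{-\omega(1)}$.

Condition on all positions and types other than the $j$th, and write $c=c^j$ and $T=T_j$. Let $\calN$ be the distribution obtained by applying Steps~2 and~3 to the other $s-1$ positions alone. For the rest of the proof, ``forced'' and ``free'' refer to $\calN$.

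If $c$ is not active, then the distribution of the graph does not depend on $T$. If $c$ is active, then it does not affect the activity of the other positions. In that case the graph is distributed as $\calN$ conditioned on containing $c(e)$ for every $e\in T$.

\paragraph{A coupling.}
Suppose that $c$ is active, and draw $G_\emptyset$ from $\calN$. Consider $e\in E$ and write $c(e)=xy$. In the block of $xy$, let $y'$ be the partner of $x$ and let $x'$ be the partner of $y$. Since $c$ is active, the edges $xy'$ and $x'y$ are free.

\emph{Switching at $e$} means replacing these edges by $xy$ and $x'y'$. If $y'=y$, then $x'=x$ and nothing changes. Let $G_T$ be obtained from $G_\emptyset$ by switching at every $e\in T$. Different edges $e$ concern different blocks.

Suppose that a block has $f$ free edges. Switching is a bijection from the $f!$ completions of the block to the pairs that consist of a completion containing $xy$ and one of its $f$ free edges, namely $x'y'$. Hence $G_T$ has the required conditional distribution. Moreover, given $c$ and $G_T$, the edges $x'y'$ for $e\in T$ are independent, and each is uniform among the free edges of its block.

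\paragraph{Sparse sets carry no information.}
Say that a query \emph{touches} $e$ if it is made, in the block of $c(e)$, to the port of $x$, $y$, $x'$ or $y'$. This depends on $c$ and $G_\emptyset$, but not on $T$.

Fix $c$ and $G_\emptyset$. For a possible transcript $\tau$, let $A(\tau)\subseteq E$ be the set of edges that its queries touch. Whether $\tau$ is the transcript on $G_T$ depends only on $T\cap A(\tau)$. By Claim~\ref{clm:types}, every $\tau$ for which $A(\tau)$ is sparse has the same probability under $T\sim\mu_0$ and under $T\sim\mu_1$. The statistical distance between the two distributions over transcripts is therefore at most the probability, \emph{under $\mu_0$}, that the touched set is not sparse.

Since $\mu_0$ is supported on $\calS$ and $|\calM|=O(1)$, it remains to prove the following for fixed $T\in\calS$ and $M\in\calM$:
\begin{equation}\label{eq:touch}
\Pr_{c,G_\emptyset}\big[\text{$c$ is active and the run on $G_T$ touches every $e\in M$}\big]=O(\Lambda(T,M,\sigma))+N^{-\omega(1)}.
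\end{equation}

\paragraph{The probability of touching a matching.}
For a graph $G$ in the support of $\calN$, let $\Gamma$ be its graph of free edges, and let $R$ be the set of edges revealed by the run on $G$. Then $|R|\le q$. For $e=uv\in M$, define $w_e$ on $V_u\times V_v$ as follows.
\begin{itemize}
\item If $e\notin T$, let $w_e(xy)=1$ when some edge of $R$ in the block of $xy$ is incident to $x$ or to $y$, and let $w_e(xy)=0$ otherwise. Each edge of $R$ accounts for at most $2B$ pairs. The average of $w_e$ is thus at most $2qB/N^2=2\sigma$.
\item If $e\in T$, let $w_e(xy)=0$ when $xy\notin\Gamma$, and let $w_e(xy)=1$ when $xy\in\Gamma\cap R$. Otherwise let $w_e(xy)$ be the fraction of the free edges in the block of $xy$ that belong to $R$. The values of $w_e$ sum to at most $2q$, so its average is at most $2\sigma/B$.
\end{itemize}
These functions depend on $G$, but not on $c$.

Condition on an active $c$ and on $G_T=G$. An edge $e\notin T$ is touched exactly when $xy'$ or $x'y$ is revealed. An edge $e\in T$ is touched exactly when $xy$ or $x'y'$ is revealed. By the last property of the coupling, the conditional probability that every $e\in M$ is touched is $\prod_{e\in M}w_e(c(e))$.

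Under $\calN$, each pair $c(e)$ of an active position is an edge with probability at least $1/B$, independently for different $e$. Hence
\[
\Pr[G_T=G\mid c]\le\Pr_{\calN}[G]\cdot B^{|T\cap M|}\prod_{e\in T\setminus M}\chi(c(e)).
\]
Each position has probability $2^{|U|}N^{-|U|}$. Summing over $c$ and $G$, the left-hand side of~\eqref{eq:touch} is at most
\[
2^{|U|}\cdot\Ex_{G\sim\calN}\Big[B^{|T\cap M|}\cdot\Ex_c\Big[\prod_{e\in T\setminus M}\chi(c(e))\prod_{e\in M}w_e(c(e))\Big]\Big],
\]
where $c$ is now uniform in $\prod_uV_u$. The expression inside the outer expectation is at most $\Lambda(T,M,\sigma)$ when $\Gamma$ is flat, and is always at most $B^{|E|}$. Claim~\ref{clm:flat} now gives~\eqref{eq:touch}. \qed

\subsection{Proof of Lemma~\ref{lem:count}}

Let $\sigma=N^{-4/J}$, and note that $\sigma\ge N^{-1/2}$. Write $M=\{e_1,\dots,e_J\}$. Fix a flat graph $\Gamma$ and functions $w_i=w_{e_i}$ as in Definition~\ref{def:lambda}. We use only that each $w_i$ takes values in $[0,1]$ and has average at most $2\sigma$.

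Let $T'=T\setminus M$ and $U_i=e_1\cup\dots\cup e_i$. For $y\in\prod_{u\in U_i}V_u$, define
\[
\nu_i(y)=\prod_{e\in T',\,e\subseteq U_i}\chi(y(e)),\qquad
\psi_i(y)=\prod_{j\le i}w_j(y(e_j)),
\]
and let $\Phi_i=\Ex_y[\nu_i(y)\psi_i(y)]$. In particular, $\Phi_0=1$.

\paragraph{Removing the vertices outside the matching.}
The set $T$ has a vertex cover $W$ of size at most $2J-2$. Order $U$ so that $U_J$ comes first, then $W\setminus U_J$, and then the remaining vertices. Every vertex outside $U_J$ has all its earlier $T'$-neighbors in $U_J\cup W$. It therefore has at most $4J\le L-1$ of them. Average over the vertices outside $U_J$ in reverse order, applying~\eqref{eq:flat} each time. This shows that the expectation in Definition~\ref{def:lambda} is at most $K^{|U|}\Phi_J$.

\paragraph{Adding one matching edge.}
We claim that there is a constant $C$ such that, for every $1\le i\le J$,
\begin{equation}\label{eq:rec}
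\Phi_i\le C\sigma\cdot\Phi_{i-1}^{1-1/J}.
\end{equation}
Let $y$ denote an assignment to $U_{i-1}$ and let $z$ denote an assignment to the two endpoints of $e_i$. Let $\kappa(y,z)$ be the product of $\chi$ over the edges of $T'$ between $U_{i-1}$ and $e_i$. Set $g(y)=\Ex_z[\kappa(y,z)w_i(z)]$. Since $e_i\notin T'$, we have $\Phi_i=\Ex_y[\nu_{i-1}\psi_{i-1}g]$. By H\"older's inequality, and since $\psi_{i-1}\le1$,
\begin{equation}\label{eq:holder}
\Phi_i\le\Phi_{i-1}^{1-1/J}\cdot\big(\Ex_y[\nu_{i-1}g^J]\big)^{1/J}.
\end{equation}
Expanding the power using independent copies $z_1,\dots,z_J$ of $z$ gives
\[
\Ex_y[\nu_{i-1}g^J]=\Ex_{z_1,\dots,z_J}\Big[\prod_{t=1}^Jw_i(z_t)\cdot\Ex_y\Big[\nu_{i-1}(y)\prod_{t=1}^J\kappa(y,z_t)\Big]\Big].
\]

Call a vertex of $z_t$ \emph{repeated} if it already appears in one of $z_1,\dots,z_{t-1}$. Let $r_t\in\{0,1,2\}$ be the number of repeated vertices in $z_t$. A repeated vertex takes part in at most $2J$ factors of $\kappa(y,z_t)$, and we bound each of these by $B$.

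In the factors that remain, each coordinate of $y$ is joined to at most $2J$ distinct vertices from the $z_t$ and to at most $2J$ other coordinates of $y$. As $4J\le L-1$, we may average over the coordinates of $y$ one at a time using~\eqref{eq:flat}. The inner expectation is therefore at most $K^{2J}\prod_tB^{2Jr_t}$.

Given $z_1,\dots,z_{t-1}$, each vertex of $z_t$ is repeated with probability at most $J/N$, independently of the other. Since $B^{2J}\le N^{1/2}$ and $\sigma\ge N^{-1/2}$,
\[
\Ex_{z_t}\big[w_i(z_t)B^{2Jr_t}\big]\le2\sigma+\frac{2JB^{2J}}N+\Big(\frac{JB^{2J}}N\Big)^2=O(\sigma).
\]
Applying this for $t=J,\dots,1$ gives $\Ex_y[\nu_{i-1}g^J]=O(\sigma^J)$. Together with~\eqref{eq:holder}, this proves~\eqref{eq:rec}.

\paragraph{Solving the recurrence.}
We have $\sum_{j=0}^{J-1}(1-1/J)^j=J\big(1-(1-1/J)^J\big)\ge0.63J$, and $C\sigma\le1$ for large $N$. Hence~\eqref{eq:rec} gives
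\[
\Phi_J\le(C\sigma)^{0.63J}=O(N^{-2.52}).
\]
Finally, $B^{|T\cap M|}\le B^J\le N^{1/4}$, and the lemma follows. \qed

\section{A lower bound of $n^{1-O(1/k)}$ for graphs of arboricity 2}\label{sec:arb2}

We prove a more general statement, from which Theorem~\ref{thm:arb2} follows.

\begin{theorem}\label{thm:sub}
Let $H$ have minimum degree at least $11$ and maximum degree at most $D$. Let $t\ge1$ be such that every subgraph of $H$ with at most $t$ edges is $2$-degenerate. Let $F$ be the subdivision of $H$. Testing $F$-freeness in graphs of arboricity at most $2$ over $n$ vertices requires $\Omega(n^{1-2D^3/t})$ queries.
\end{theorem}

\begin{proof}
Apply the construction of Section~\ref{sec:main} to $H$ with $L=5$. Let the sparse sets be those with at most $t$ edges. The set $E$ is not sparse, because $H$ is not $2$-degenerate.

The input to the tester is the subdivision $G'$ of the resulting graph $G$. It has arboricity at most $2$ and $\Theta(m_0)$ vertices. We take the largest even $B$ for which it has at most $n$ vertices and pad it with isolated vertices, so that $n=\Theta(m_0)$.

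Fix an order of the parts, and name each subdividing vertex by the port at which its edge meets the earlier of its two parts. All degrees in $G'$ are then known in advance. Every neighbor or pair query to $G'$ can be answered using at most one port query to $G$.

In a copy of $F$ in $G'$, the vertices of $H$ must be mapped to vertices of $G$, since their degrees exceed $2$. Hence $G'$ contains $F$ only if $G$ contains $H$. Conversely, edge-disjoint copies of $H$ in $G$ give edge-disjoint copies of $F$ in $G'$. We have $11>2L$, so Lemmas~\ref{lem:far} and~\ref{lem:free} apply. With probability $1-o(1)$, the graph $G'$ is $F$-free under $\calD_0$ and is $\Omega(1)$-far from $F$-free under $\calD_1$.

Let $J=\lceil t/(2D^3)\rceil$. Let $\calM$ consist of the matchings of size $J$ in which endpoints of different edges are at distance at least $3$ in $H$. At most $2D^3$ edges have an endpoint within distance $2$ of a given edge. A greedy choice therefore finds a member of $\calM$ in every non-sparse set.

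Fix $T\in\calS$ and $M\in\calM$. No edge of $H$ joins two different edges of $M$, and every vertex not covered by $M$ has at most two neighbors covered by $M$. Order $U$ with the vertices of $M$ first, followed by the others in a $2$-degenerate order of $T$. Each of the latter has at most $4=L-1$ earlier neighbors in $T$. Averaging over them in reverse order, and using~\eqref{eq:flat} and Definition~\ref{def:lambda}, we get
\[
\Lambda(T,M,\sigma)\le K^{|U|}\cdot B^{|T\cap M|}\cdot(2\sigma/B)^{|T\cap M|}(2\sigma)^{|M\setminus T|}=O(\sigma^J).
\]
Take $\sigma=\gamma m_0^{-1/J}$ for a sufficiently small constant $\gamma>0$. By Lemma~\ref{lem:hybrid}, an algorithm that performs at most $\gamma m_0^{1-1/J}$ queries has advantage at most $1/4$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb2}]
We use the following standard fact~\cite[Theorem~4.16]{HLW}. For fixed $D\ge3$ and $\delta>0$ there is $\eta>0$ such that, in almost every $D$-regular graph on $h$ vertices, every set $S$ of at most $\eta h$ vertices has at least $(D-2-\delta)|S|$ edges leaving it.

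Take $D=12$ and $\delta=1/2$. Every such set $S$ then induces a subgraph of average degree at most $5/2$. Thus every subgraph with at most $t=\lfloor\eta h/2\rfloor$ edges is $2$-degenerate. Since $k=7h$, Theorem~\ref{thm:sub} gives a lower bound of $n^{1-O(1/k)}$. The upper bound $O(n^{1-1/k})$ follows from~\eqref{eq:ELR} when $m\ge n$. When $m<n$, the analysis in~\cite{ELR} does not apply as stated, and here, as there, the upper bound is for inputs with $m=\Omega(n)$. Our hard instances have $m=\Theta(n)$.
\end{proof}

\section{A lower bound of $\Omega(n^{1-8/a})$ for bipartite patterns}\label{sec:bip}

In this section we prove Theorem~\ref{thm:bip}. Let $X$ and $Y$ be the two sides of $F$, and let $F_0$ be a subgraph of $F$ with minimum degree $a$. Set $J=\lfloor a/3\rfloor$. Apply Claim~\ref{clm:types} to the family of subsets of $Y$ of size at most $J$, noting that $|Y|\ge a>J$. Let $N$ be a large integer, and in this section let $m_0=N^{\lfloor a/2\rfloor}$.

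\paragraph{The construction.}
For each $u\in X$ there is a set $V_u$ of $N$ \emph{hubs}. To sample from $\calD_b$, do the following independently for each $j\in[m_0]$. Draw a uniform tuple $c^j\in\prod_{u\in X}V_u$ and a type $T_j$ from $\mu_b$. For each $y\in Y$, create a \emph{record}, which lists one hub in $V_u$ for every neighbor $u$ of $y$. If $y\in T_j$, then these hubs are read from $c^j$. Otherwise they are read from a fresh uniform tuple.

Independently for each $y$, put its $m_0$ records in a uniformly random order and cut the list into \emph{pages} of $N^2$ records. Each place in a page is a vertex, and it is joined to the hubs listed in the record placed there.

To hide the degrees of the hubs, we reserve $2N$ entries in the adjacency list of each hub in $V_u$ for each page of each neighbor $y$ of $u$. These entries hold the vertices in that page whose records list the hub. Edges beyond the first $2N$ are discarded. Every entry also has a private vertex. This vertex fills the entry, as a leaf, if the entry would otherwise be empty, and is isolated if not.

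The graph has $\Theta(m_0)$ vertices and $\Theta(m_0)$ edges. We choose $N$ so that $n=\Theta(m_0)$ and pad with isolated vertices. Every edge joins a hub to a non-hub, and non-hubs have degree at most $\Delta$, so the arboricity is at most $\Delta$. Every query can be answered by reading at most one page.

\begin{claim}
With probability $1-o(1)$, a graph drawn from $\calD_1$ is $\Omega(1)$-far from $F$-free, and a graph drawn from $\calD_0$ is $F$-free.
\end{claim}

\begin{proof}
The number of appearances of a hub in a relevant page is binomial with mean $N$. By the Chernoff bound, no edge is discarded, with probability $1-o(1)$. Under $\calD_1$, with probability $1-o(1)$ there are $\Omega(m_0)$ indices $j$ with $T_j=Y$. These give edge-disjoint copies of $F$.

Now consider $\calD_0$, and condition on the types. A copy of $F_0$ consists of records and of $h\ge1$ hubs. Group its records by the tuple from which they were read. Each group contains at most $J$ records. Let $v_i$ be the number of hubs that are adjacent, in the copy, to the $i$th group. Then $v_i\ge a$. Each hub has at least $a\ge3J$ neighbors in the copy, so it meets at least three groups. Hence $\sum_iv_i\ge3h$.

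There are $O(N^h)$ choices for the hubs and $O(m_0)$ choices for each group. The tuple of the $i$th group contains the required hubs with probability at most $N^{-v_i}$, and different tuples are independent. Since $m_0\le N^{v_i/2}$, the expected number of copies with $h$ hubs is
\[
O\Big(N^h\prod_im_0N^{-v_i}\Big)=O\big(N^{h-\sum_iv_i/2}\big)=O(N^{-h/2}).
\]
There are $O(1)$ possible values of $h$ and groupings, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Consider an algorithm that reads at most $q$ pages. Given the pages that it has read, the unread pages of each $y$ are exchangeable. The algorithm can therefore be simulated, under both distributions, from the first $q$ pages of every $y$.

Let $A_j\subseteq Y$ be the set of those $y$ whose $j$th record lies in these pages. The sets $A_j$ depend only on the random orders, and
\[
\Pr\big[\exists j:\ |A_j|>J\big]=O\big(m_0\,(qN^2/m_0)^{J+1}\big).
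\]
Fix orders for which $|A_j|\le J$ for all $j$. The distribution of the visible records with index $j$ depends on $T_j$ only through $T_j\cap A_j$. By Claim~\ref{clm:types}, the visible pages then have the same distribution under $\calD_0$ and $\calD_1$.

A tester must therefore have $q=\Omega(m_0^{1-1/(J+1)}/N^2)$. The theorem follows, since
\[
\frac1{J+1}+\frac2{\lfloor a/2\rfloor}\le\frac3a+\frac4{a-1}\le\frac8a .\qedhere
\]
\end{proof}

\section{The matching upper bounds}\label{sec:ub}

The upper bounds follow from known results and from the sampling ideas of~\cite{ELR}. All testers below reject only if they see a copy of $F$. Bounds on the expected number of queries are turned into worst-case bounds by accepting once a large constant multiple of the bound is exceeded.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
For Item~1, Alon, Krivelevich and Sudakov~\cite{AKS} proved that if $F$ is bipartite and $a$-degenerate, then every $F$-free graph on $n$ vertices has $O(n^{2-1/(4a)})$ edges. The tester reads adjacency lists until it has seen either the whole graph or more edges than this bound allows. In both cases it finds a copy of $F$ if there is one.

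For Item~2, we recall the argument behind~\eqref{eq:ELR} in the case $\alpha=n$. The tester learns $m$ using $n$ degree queries. It then selects each vertex independently with probability $\pi=\min\{1,C(n/m)^{1/k}\}$, for a large constant $C$, and reads the adjacency lists of the selected vertices. The expected cost is $O(n+\pi m)=O(n^{2-1/k})$.

An $\eps$-far graph contains $\Omega(m)$ edge-disjoint copies of $F$. Each vertex lies in fewer than $n$ of them, so $\Omega(m/n)$ of them are vertex-disjoint. Each of these is selected in full with probability $\pi^k$, independently. One of them is thus found with high constant probability.

The lower bounds follow from Theorem~\ref{thm:main}. In Item~2 we use that $a\ge|E(F)|/k\ge k/5$. For $a<75$, a lower bound of $n^{2-150/a}$ holds trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
For the lower bound, take an instance on $\alpha$ vertices from the proof of Theorem~\ref{thm:main}, with $F=K_k$ and $a=k-1$. Form $\lfloor n/\alpha\rfloor$ identical disjoint copies of it, and pad with isolated vertices. The result has arboricity at most $\alpha$ and $\Omega(n)$ edges. It is $K_k$-free, or $\eps$-far from $K_k$-free, whenever the instance is. Each query to it is answered by at most one query to the instance.

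For the upper bound, let $G$ be $\eps$-far from $K_k$-free, and let $d(v)$ denote the degree of $v$. Call $v$ \emph{light} if $d(v)\le\theta=4\alpha/\eps$. There are at most $2m/\theta$ other vertices, and they span at most $\eps m/2$ edges. Hence there are $\Omega(m)$ edge-disjoint copies of $K_k$ that each contain a light vertex. Assign each copy to one such vertex. Call a light vertex $v$ \emph{useful} if it is assigned at least $\gamma d(v)$ copies, for a small constant $\gamma>0$. The other light vertices are assigned at most $2\gamma m$ copies in total, so the degrees of the useful vertices sum to $\Omega(m)$.

In one trial the tester picks a uniform vertex $v$ and, if it is light, keeps it with probability $d(v)/\theta$. Since $m=\Omega(n)$, a trial keeps a vertex with probability $\Omega(1/\alpha)$. A kept vertex is useful with probability $\Omega(1)$. The tester performs $O(\alpha)$ trials and processes the first $O(1)$ vertices that it keeps.

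To process $v$, it selects each neighbor independently with probability $\min\{1,Cd(v)^{-1/(k-1)}\}$, for a large constant $C$, and queries all pairs of selected neighbors. The copies assigned to $v$ meet only in $v$. So if $v$ is useful, one of them is found with high constant probability. The expected cost is $O(\alpha+\alpha^{2-2/(k-1)})=O(\alpha^{2-2/(k-1)})$.
\end{proof}

\appendix
\section{A probabilistic claim}\label{app:prob}

\begin{proof}[Proof of Claim~\ref{clm:flat}]
The case $j=0$ is trivial. Fix $1\le j\le L-1$, a set of $j$ distinct vertices, and a part $V_u$. Let $X$ be the number of common neighbors of these vertices in $V_u$ in the graph of free edges. If one of the $j$ vertices lies in $V_u$, then $X=0$, so assume otherwise.

Set $\lambda=N(4/B)^j$ and $z=\lceil\log^2N\rceil$. For large $B$ we have $jz\le B/4$ and $z\le B\le\lambda$. By~\eqref{eq:spread},
\[
\Ex\big[X(X-1)\cdots(X-z+1)\big]\le N^z(4/B)^{jz}=\lambda^z .
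\]
If $X>3\lambda$, then each of the $z$ factors on the left is at least $2\lambda$. By Markov's inequality, $\Pr[X>3\lambda]\le2^{-z}=N^{-\omega(1)}$. Since $3\lambda\le KN/B^j$, a union bound over the $N^{O(1)}$ choices of the vertices and the part completes the proof.
\end{proof}

\end{document}
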